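\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Car-following models with reaction time]
{The sharp reaction time threshold for the macroscopic limit of car-following models with standstill}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when car-following models with a reaction time $\tau$ converge to the Lighthill-Whitham-Richards equation. For every bounded speed law that vanishes below the jam spacing and is concave above it, with Lipschitz constant $L$, convergence holds for all data if and only if $L\tau\le 1/e$ in Newell's delay model, and if and only if $L\tau\le 1/4$ in the optimal velocity model. The criterion extends to distributed reaction times. In particular, the limit can fail when all uniform flows are string stable. In that regime we find exactly which entropy shocks into a standing queue are limits of microscopic solutions. For the remaining inflows the traveling wave is a semi-wave that leaves the cars closer than the jam spacing.
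\end{abstract}

\maketitle

\section{Introduction}

Lighthill and Whitham \cite{LW} and Richards \cite{Ri} described traffic on a long road by the conservation law $\rho_t+(\rho V(1/\rho))_x=0$, where $\rho$ is the density and $V(s)$ is the speed of a car at distance $s$ from the car in front. If $u(t,y)$ denotes the position of the car with label $y$, then $u_y=1/\rho$, and entropy solutions of this LWR model correspond to viscosity solutions of
\begin{equation}\label{HJ}
u_t=V(u_y),\quad t>0,\ y\in\R,\qquad u(0,y)=u_0(y).
\end{equation}
When drivers react instantaneously, \eqref{HJ} is the large scale limit of the system $x_n'=V(x_{n+1}-x_n)$; see \cite{FIM1,DR,HR}, and \cite{CF} for random drivers. Shock profiles for car-following models were studied by Ghorbel and Monneau \cite{GM}. There are two classical ways of giving the drivers a reaction time $\tau>0$.

Newell \cite{Ne} considered the delayed system
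\begin{equation}\label{Newell}
x_n'(t)=V\big(x_{n+1}(t-\tau)-x_n(t-\tau)\big),\quad n\in\Z.
\end{equation}
Let $L$ be the Lipschitz constant of $V$. The linear theory of \cite{CHM,HMPR} singles out two numbers. If $L\tau\le1/2$, all uniform flows are string stable, which means that small harmonic disturbances are not amplified from car to car. If $L\tau\le 1/e$, a single follower responds without oscillation. Following an idea of Monneau, Firozaly \cite{Fi} obtained a strict comparison principle for $L\tau<1/e$ and deduced the convergence to \eqref{HJ}, even for driver-dependent delays. By perturbing an unstable uniform flow, he also found a speed law and a larger delay for which convergence fails.

Bando, Hasebe, Nakayama, Shibata and Sugiyama \cite{Ba} introduced the optimal velocity model
\begin{equation}\label{OV}
\tau x_n''+x_n'=V(x_{n+1}-x_n),\quad n\in\Z,
\end{equation}
which has the same string stability condition. Forcadel and Salazar \cite{FS}, building on \cite{FIM2}, proved its convergence to \eqref{HJ} for $L\tau\le1/4$, where a change of unknowns makes the system monotone.

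These results leave open whether monotonicity is only a convenience of the proof, so that the limit would persist as long as the flow is string stable. We show that it does not persist for any of the usual concave speed laws, once they are cut off at zero speed. The constants $1/e$ and $1/4$ are optimal for each such law.

Both models are special cases of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
x_n'(t)=(k*w_n)(t):=\displaystyle\int_{[0,\infty)}w_n(t-r)\,k(dr), & t>0,\ n\in\Z,\\[3mm]
w_n(t)=V(s_n(t)),\quad s_n:=x_{n+1}-x_n, & t\ge0,\ n\in\Z.
\end{array}
\right.\tag{$P$}
\end{equation}
Throughout, a \emph{speed law} is a nondecreasing Lipschitz function $V:\R\to[0,\bar v]$. The kernel $k$ is a probability measure on $[0,\infty)$ with mean $\tau>0$, and
\[
m(\lambda):=\int e^{\lambda r}k(dr)
\]
is finite for some $\lambda>0$. The data are the positions $x_n(0)$ and the \emph{histories} $w_n|_{(-\infty,0)}$, which are Borel functions with values in $[0,\bar v]$. The choice $k=\delta_\tau$ gives \eqref{Newell}. The choice $k=\tau^{-1}e^{-r/\tau}dr$, with constant histories equal to the initial speeds, gives \eqref{OV}. Define
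\begin{equation}\label{ell}
\ell:=\max_{\lambda>0}\frac{\lambda}{m(\lambda)}.
\end{equation}
Then $\ell=1/(e\tau)$ for \eqref{Newell} and $\ell=1/(4\tau)$ for \eqref{OV}. In general $\ell\le1/(e\tau)$ by Jensen's inequality.

The rescaling of a solution of \eqref{P} is $u^\e(t,y):=\e x_{\lfloor y/\e\rfloor}(t/\e)$. We say that $u^\e$ \emph{starts from} $u_0$ if $x_n(0)=u_0(\e n)/\e$.

\begin{thm}\label{thm:conv}
{\rm(Convergence)} Let $V$ be a speed law with Lipschitz constant at most $\ell$. Let $u_0$ be Lipschitz and let $u$ be the viscosity solution of \eqref{HJ}. If $u^\e$ starts from $u_0$, with arbitrary histories, then
\[
|u^\e(t,y)-u(t,y)|\le C\big(\e+\sqrt{\e t}\,\big),\quad t\ge0,\ y\in\R,
\]
where $C$ depends only on $k$, $\bar v$ and the Lipschitz constant of $u_0$.
\end{thm}

For identical drivers, this adds the endpoint $L\tau=1/e$, general kernels and a rate to the convergence results quoted above. Our main result is the converse. It concerns speed laws with a jam spacing $s_0$:
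\[
\textbf{(H)}\qquad
\left\{
\begin{array}{l}
V=0\ \mbox{ on }(-\infty,s_0];\\
V\mbox{ is concave on }[s_0,\infty),\mbox{ and }L=V'(s_0+)>0.
\end{array}
\right.
\]
Examples, written for $s\ge s_0$, are the triangular law $\min\{L(s-s_0),\bar v\}$, Greenshields' law $\bar v(1-s_0/s)$ and Newell's law $\bar v(1-e^{-L(s-s_0)/\bar v})$. For $a<b$ set
\[
U_{a,b}(t,y):=\min\{ay+V(a)t,\ by+V(b)t\}.
\]
This is a shock in which the spacing drops from $b$ to $a$. By concavity it is a viscosity solution when $a\ge s_0$. In $U_{s_0,b}$ the cars join a standing queue at time intervals
\[
\theta_b:=\frac{b-s_0}{V(b)}\ge\frac1L,
\]
and $\theta_b\to\infty$ as $b\to\infty$. When $L>\ell$ we define the critical interval
\begin{equation}\label{thetac}
\theta_c:=\sup_{\lambda>0}\Theta(\lambda),\qquad
\Theta(\lambda):=-\frac1\lambda\ln\Big(1-\frac{\lambda}{Lm(\lambda)}\Big).
\end{equation}
It satisfies $1/L\le\theta_c<\infty$.

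\begin{thm}\label{thm:sharp}
{\rm(Sharp threshold)} Assume {\bf(H)}. The solutions $u^\e$ starting from $u_0$ converge locally uniformly to the viscosity solution of \eqref{HJ} for every Lipschitz $u_0$ with $u_0'\ge s_0$ if and only if $L\le\ell$.

More precisely, let $L>\ell$ and $\theta_b>\max\{\theta_c,2\tau\}$. If $a\ge s_0$ is close enough to $s_0$ and $u_0(y)=\min\{ay,by\}$, then no subsequence of $u^\e$ converges locally uniformly to the viscosity solution, whatever the histories. The same is true if $V$ is replaced by its convolution with a centered Gaussian of small variance.
\end{thm}

Since $\ell<1/(2\tau)$, every kernel has a string stable range in which the LWR limit fails. It fails even for $a>s_0$, when the viscosity solution contains no standing car and takes its spacings in the interval where $V$ is concave. By the last assertion, the constant $\ell$ in Theorem \ref{thm:conv} is also optimal among smooth, strictly increasing laws.

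The overshoot of one follower does not by itself give Theorem \ref{thm:sharp}, because the braking might become gentler from car to car. We exclude this by following a smoothed Legendre transform of the trajectories along the platoon.

Next we describe the string stable range. A \emph{stopping wave} with inflow spacing $b>s_0$ is a pair $(\theta,w)$, with $\theta>0$ and $w$ nonincreasing, such that
\begin{equation}\label{wave}
\left\{
\begin{array}{l}
w(\xi)=V\Big(a+\displaystyle\int_\xi^{\xi+\theta}(k*w)(t)\,dt\Big),\quad\xi\in\R,\qquad a:=b-\theta V(b),\\[3mm]
w(-\infty)=V(b),\quad w(+\infty)=0.
\end{array}
\right.
\end{equation}
If $X'=k*w$, then $x_n(t)=X(t+n\theta)+na$ solves \eqref{P}, and the cars come to rest at spacing $a$. Necessarily $a\le s_0$. If $a<s_0$, then $w$ vanishes on a half-line, and we call it a \emph{semi-wave}. Below we assume $\theta_b>1/L$, which only excludes the case where $V$ is linear on $[s_0,b]$.

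\begin{thm}\label{thm:wave}
{\rm(Stopping waves)} Assume {\bf(H)}, $\ell<L\le1/(2\tau)$ and $\theta_b>1/L$. Then \eqref{wave} has a nonincreasing solution for exactly one $\theta$. The corresponding spacing $a=a^*(b)$ satisfies
\[
a^*(b)=s_0\ \mbox{ if }\theta_b\le\theta_c,\qquad
s_0-\tau V(b)\le a^*(b)<s_0\ \mbox{ if }\theta_b>\theta_c.
\]
\end{thm}

Call $U_{a,b}$ \emph{attainable} if it is the locally uniform limit on $[0,\infty)\times\R$ of rescalings $u^{\e_j}$, $\e_j\to0$, of solutions of \eqref{P} whose initial spacings are bounded above uniformly in $n$ and $j$. The data are otherwise arbitrary.

\begin{thm}\label{thm:dich}
{\rm(Classical-nonclassical dichotomy)} Under the assumptions of Theorem \ref{thm:wave}, the following hold.
\begin{enumerate}
\item[(i)] If $\theta_b\le\theta_c$, the entropy shock $U_{s_0,b}$ is attainable.
\item[(ii)] If $\theta_b>\theta_c$, then $U_{s_0,b}$ is not attainable. The shock $U_{a^*(b),b}$ is attainable and is not a viscosity solution.
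\end{enumerate}
\end{thm}

In the language of nonclassical shocks \cite{LF}, $a^*$ is a kinetic function. In the following case we can also compute the limit for Riemann data.

\begin{thm}\label{thm:sparse}
{\rm(Limit for sparse inflow)} Assume {\bf(H)} and $L>\ell$. Suppose that $k$ has compact support and that $V=\bar v$ on some half-line $[b_0,\infty)$. There is $a_\infty<s_0$ such that, for all large $b$, the solutions starting from $\min\{s_0y,by\}$ with histories $w_n\equiv V(s_n(0))$ satisfy, uniformly in $(t,y)$,
\[
\lim_{\e\to0}u^\e(t,y)=
\begin{cases}
U_{a_\infty,b}(t,y),& y\le0,\\
s_0y,& y\ge0.
\end{cases}
\]
If $2L\tau\le1$, then $a^*(b)=a_\infty$ for all large $b$.
\end{thm}

We do not identify the limit for general data when $L>\ell$. Nor do we find the threshold of an individual speed law outside {\bf(H)}.

Section 2 contains an averaging formula, the proof of Theorem \ref{thm:conv} and a bound on the spacings. Stopping waves are treated in Section 3. We prove Theorems \ref{thm:sharp} and \ref{thm:dich} in Section 4, and Theorem \ref{thm:sparse} in Section 5.

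\section{The averaging formula, convergence and a bound on the spacings}

Picard iteration for the bounded sequence $(x_n(t)-x_n(0))_{n\in\Z}$ shows that \eqref{P} has a unique global solution, the differential equation holding almost everywhere. We extend $x_n$ to $t<0$ by $x_n'=k*w_n$. Then $0\le x_n'\le\bar v$ on $\R$.

The function $m$ is lower semicontinuous and $m(\lambda)\ge e^{\lambda\tau}$. Hence the maximum in \eqref{ell} is attained, and we fix $\lambda_0>0$ with
\begin{equation}\label{lambda0}
\lambda_0=\ell\,m(\lambda_0).
\end{equation}

\subsection{The averaging formula}
A real characteristic root, as in \eqref{lambda0}, makes the fundamental solution of a linear delay equation positive \cite{GL}. We use this fact in the following form. A similar rewriting is known for multistep methods \cite{HRS}.

\begin{lem}\label{lem:R}
There is a probability density $R$ on $[0,\infty)$, with mean $1/\ell$ and finite second moment $R_2$, such that
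\[
x=R*(x+w/\ell)\quad\mbox{on }\R
\]
whenever $w$ is a bounded Borel function and $x'=k*w$ on $\R$.
\end{lem}

\begin{proof}
For $r\ge0$ let $E(r)=e^{-\lambda_0r}$ and $g(r)=\ell\int_{(r,\infty)}e^{\lambda_0(\rho-r)}k(d\rho)$. By \eqref{lambda0}, $0\le g\le\lambda_0E$ and $\int g=1-\ell/\lambda_0<1$. Differentiating
\[
(g*x)(t)=\ell\int e^{\lambda_0(\rho-t)}\int_{t-\rho}^te^{\lambda_0r}x(r)\,dr\,k(d\rho)
\]
gives $(g*x)'+\lambda_0\,g*x=\lambda_0x-\ell\,k*x$. Thus $z=x-g*x$ satisfies
\[
z'+\lambda_0z=\ell\,k*(x+w/\ell).
\]
Since $z$ grows at most linearly, $z=\ell\,E*k*(x+w/\ell)$. Now iterate $x=z+g*x$. The remainder $g^{*j}*x$ tends to zero pointwise, so the formula holds with
\[
R=\ell\sum_{j\ge0}g^{*j}*E*k.
\]
This function is nonnegative and has mass $\ell\cdot(\lambda_0/\ell)\cdot\lambda_0^{-1}=1$. Its second moment is finite because $\int g<1$ and $g,E,k$ have finite second moments. Taking $x(t)=t$ and $w=1$ shows that its mean is $1/\ell$.
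\end{proof}

\subsection{Convergence}
When $V$ has Lipschitz constant at most $\ell$, the function
\[
F(\alpha_0,\alpha_1):=\alpha_0+V(\alpha_1-\alpha_0)/\ell
\]
is nondecreasing in both variables. Lemma \ref{lem:R} then turns \eqref{P} into a monotone scheme, to which we apply the doubling of variables of Crandall and Lions \cite{CL}.

\smallskip
\noindent{\bf Proof of Theorem \ref{thm:conv}:}
Let $P_0$ be the Lipschitz constant of $u_0$. By comparison, $|u_y|\le P_0$ and $0\le u_t\le\bar v$. By scaling it suffices to take $\e=1$ and prove $|x_n(T)-u(T,n)|\le C\sqrt T$ for $T>0$. The substitution
\[
(x_n,\ w_n,\ u,\ V(s))\mapsto(\bar vt-x_n,\ \bar v-w_n,\ \bar vt-u,\ \bar v-V(-s))
\]
preserves the assumptions, so we only need the upper bound.

Let $A=\sqrt T$, $\beta>0$, $C_1=\ell(R_2+1)/2+\bar v/\ell$ and $\Lambda=C_1/A+2\ell\beta$. On $\R\times\Z\times[0,T]\times\R$ define
\[
\Psi(t,n,\sigma,y)=x_n(t)-u(\sigma,y)-\frac{(t-\sigma)^2+(n-y)^2}{2A}-\Lambda\sigma-\beta\sqrt{1+y^2}.
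\]
Since
\begin{equation}\label{crude}
x_n(t)-u(\sigma,y)\le\bar v|t|+P_0|n-y|,
\end{equation}
$\Psi$ attains its maximum at some point $(t,n,\sigma,y)$. Put $q=(t-\sigma)/A$ and $p=(n-y)/A$. Maximality in $t$ gives $0\le q\le\bar v$.

We claim that $\sigma=0$ or $t<A$. Suppose not. The supersolution inequality for $u$, which is valid up to $\sigma=T$, gives
\begin{equation}\label{super}
q-\Lambda\ge V(p)-\ell\beta.
\end{equation}
Maximality in $(t,n)$ gives, for $r\ge0$ and $j\in\{0,1\}$,
\[
x_{n+j}(t-r)\le x_n(t)-qr+pj+\frac{r^2+1}{2A}.
\]
We use Lemma \ref{lem:R}, the monotonicity of $F$, and $\int_t^\infty R\le1/(\ell A)$ to obtain
\begin{align*}
x_n(t)&\le\int_0^\infty R(r)F\big(x_n(t-r),x_{n+1}(t-r)\big)dr+\frac{\bar v}{\ell}\int_t^\infty R(r)\,dr\\
&\le x_n(t)+\frac{V(p)-q}{\ell}+\frac{R_2+1}{2A}+\frac{\bar v}{\ell^2A}.
\end{align*}
Hence $q\le V(p)+C_1/A$, which contradicts \eqref{super}.

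By the claim, $0\le t\le(1+\bar v)A$. Then \eqref{crude} yields $\max\Psi\le C_2A$ with $C_2=\bar v(1+\bar v)+P_0^2/2$. Evaluate $\Psi$ at $(T,n,T,n)$ for an arbitrary $n$ and let $\beta\to0$. This gives $x_n(T)-u(T,n)\le(C_1+C_2)\sqrt T$. {\hfill$\Box$}

\subsection{A bound on the spacings}
The next estimate places no restriction on the global Lipschitz constant.

\begin{lem}\label{lem:gap}
Let $V$ be a speed law with $V'\le\ell$ a.e.\ on $[S,\infty)$. If $s_n(0)\le S$ for all $n$, then $s_n(t)\le S_1:=S+\bar v/\ell$ for all $n$ and $t\ge0$.
\end{lem}

\begin{proof}
Considering $z\le\bar v/\ell$ and $z\ge\bar v/\ell$ separately, we see that
\[
V(S_1)-V(S_1-z)\le\ell z\quad\mbox{for }z\ge0.
\]
Let $z_n(t)=S_1-s_n(t)$ for $t\ge0$, and $z_n(t)=z_n(0)\ge\bar v/\ell$ for $t<0$. Let $T$ be the supremum of the times up to which all $z_n$ are nonnegative. Since $|z_n'|\le\bar v$, we have $T>0$. On $(-\infty,T)$ we have $w_{n+1}-w_n\le\ell z_n$, and so $z_n'\ge-\ell\,k*z_n$ on $(0,T)$.

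The function $Y=e^{\lambda_0t}z_n$ is increasing for $t<0$. By \eqref{lambda0}, for a.e.\ $t\in(0,T)$,
\[
Y'(t)\ge\ell\int e^{\lambda_0r}\,[Y(t)-Y(t-r)]\,k(dr)\ge-\lambda_0\int_0^t(Y')^-.
\]
Gronwall's lemma gives $(Y')^-=0$. Hence $z_n(t)\ge e^{-\lambda_0t}\bar v/\ell$ on $[0,T)$ for all $n$. Together with $|z_n'|\le\bar v$, this forces $T=\infty$.
\end{proof}

\begin{remark}\rm
Under {\bf(H)}, a car travels at most $\bar v\tau$ during any time interval on which $s_n\le s_0$. So $s_n(0)\ge s_0$ implies $s_n\ge s_0-\bar v\tau$ for all $t\ge0$. As $s_0$ is arbitrary, the failure in Theorem \ref{thm:sharp} is not caused by cars crossing.
\end{remark}

\section{Stopping waves}

From now on we assume {\bf(H)} and $L>\ell$. Replacing $x_n$ by $x_n-ns_0$, we take $s_0=0$. We write $v_b=V(b)$, so that $b=\theta_bv_b$.

For $\theta>0$ let $K_\theta(z):=k([z,z+\theta])$. This kernel is nondecreasing in $\theta$ and vanishes for $z<-\theta$. Fubini's theorem gives
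\begin{equation}\label{K}
(K_\theta*w)(\xi)=\int_\xi^{\xi+\theta}k*w,\qquad
\int K_\theta=\theta,\qquad
\int zK_\theta(z)\,dz=\theta\Big(\tau-\frac\theta2\Big).
\end{equation}
The characteristic function of \eqref{wave} at $a=0$, $w=0$ is
\[
\chi_\theta(\lambda):=L\int K_\theta(z)e^{\lambda z}dz=Lm(\lambda)\frac{1-e^{-\lambda\theta}}{\lambda}.
\]
When $\chi_\theta>1$ on the real axis, we obtain a compactly supported subsolution by truncating a complex exponential. This device is classical for convolution equations \cite{Di,We}, and Sun and Fang \cite{SF} used it to construct semi-waves of a delayed Fisher-KPP equation. Here it is applied to the adjoint equation, so that it can serve as a test function.

\begin{lem}\label{lem:char}
We have $1/L\le\theta_c<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] If $1/L<\theta\le\theta_c$, then $\chi_\theta(\lambda)\le1$ for some $\lambda>0$.
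\item[(ii)] If $\theta>\max\{\theta_c,2\tau\}$, there are $L'\in(0,L)$, $\gamma>1$, $B>0$ and a continuous probability density $\psi$, positive exactly on $(0,B)$, such that
\begin{equation}\label{adj}
\int\psi(t-\xi)(K_\theta*w)(t)\,dt\ge\frac{\gamma}{L'}\int\psi(t-\xi)w(t)\,dt
\end{equation}
for all $\xi\in\R$ and all bounded Borel functions $w\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\lambda/(Lm(\lambda))\le\ell/L<1$, the function $\Theta$ in \eqref{thetac} is finite and upper semicontinuous. Moreover $\Theta(0+)=1/L$ and $\Theta(\infty)=0$. So $1/L\le\theta_c<\infty$, and the supremum is attained if $\theta_c>1/L$. For $\lambda>0$, the inequality $\chi_\theta(\lambda)\le1$ is equivalent to $\theta\le\Theta(\lambda)$. This proves (i).

In case (ii), it also shows that $\chi_\theta>1$ on $(0,\infty)$. For $\lambda\le0$, Jensen's inequality and \eqref{K} give
\[
\chi_\theta(\lambda)\ge L\theta e^{\lambda(\tau-\theta/2)}\ge L\theta>1.
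\]
The kernel $K_\theta$ has positive mass on $(0,\infty)$ because $\tau>0$, and on $(-\infty,0)$ because its first moment is negative. Let
\[
\kappa_j=(1-1/j)LK_\theta\mathbf 1_{(-\infty,j]},\qquad
\hat\kappa_j(\lambda)=\int\kappa_j(z)e^{\lambda z}dz.
\]
For large $j$, $\hat\kappa_j(\lambda)\to\infty$ as $\lambda\to\pm\infty$. The sets $\{\lambda\in\R:\hat\kappa_j(\lambda)\le1\}$ are then compact and decreasing, and their intersection is empty by monotone convergence. Fix a large $j$ for which this set is empty, and put $L'=(1-1/j)L$.

Let $\alpha_0$ minimize $\hat\kappa_j$ on $\R$. The smooth function
\[
(\alpha,\beta)\mapsto\int\kappa_j(z)e^{\alpha z}\frac{\sin\beta z}{\beta}\,dz
\]
vanishes at $(\alpha_0,0)$, where its $\alpha$-derivative is $\hat\kappa_j''(\alpha_0)>0$. By the implicit function theorem, for small $\beta>0$ there is $\alpha$ near $\alpha_0$ such that $\gamma:=\hat\kappa_j(\alpha+i\beta)$ is real and larger than $1$. We take $\beta$ so small that $B:=\pi/\beta\ge\max\{\theta,j\}$.

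Let $\psi(t)=ce^{\alpha t}\sin\beta t$ on $[0,B]$ and $\psi=0$ elsewhere, where $c>0$ normalizes the mass. Then $\psi(t)\ge ce^{\alpha t}\sin\beta t$ on $[-B,2B]$. Hence, for $t\in[0,B]$,
\[
L'\int K_\theta(z)\psi(t+z)\,dz\ge\int\kappa_j(z)\psi(t+z)\,dz
\ge c\,\mathrm{Im}\big[e^{(\alpha+i\beta)t}\hat\kappa_j(\alpha+i\beta)\big]=\gamma\psi(t).
\]
The inequality between the outer terms is trivial for other $t$. Multiplying by $w(\xi+t)$ and integrating gives \eqref{adj}.
\end{proof}

Whenever we use part (ii), we also fix $\delta>0$ so small that
\begin{equation}\label{delta}
V(s)\ge L's^+\quad\mbox{for }s\le\delta.
\end{equation}

\begin{lem}\label{lem:id}
Let $\theta>2\tau$ and $f(s):=a+\theta V(s)-s$. If $w$ is nonincreasing and nonconstant, and $w=V(s)$ with $s=a+K_\theta*w$, then $f(s(\xi))>0$ for some $\xi$.
\end{lem}

\begin{proof}
We have $f(s(\xi))=\int K_\theta(z)[w(\xi)-w(\xi-z)]\,dz$. By \eqref{K},
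\[
\int_\R f(s(\xi))\,d\xi=\theta\Big(\frac\theta2-\tau\Big)\,[w(-\infty)-w(+\infty)]>0.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:wave}:}
Every stopping wave has $a\le0$, and hence $\theta\ge\theta_b>1/L\ge2\tau$. For $a=b-\theta v_b\le0$, the function $f$ of Lemma \ref{lem:id} satisfies
\begin{equation}\label{f}
f\le0\ \mbox{ on }[a,0],\qquad f\mbox{ is concave on }[0,\infty),\qquad f(b)=0.
\end{equation}
If $w:\R\to[0,v_b]$ is nonincreasing, then
\[
s=a+K_\theta*w=b-K_\theta*(v_b-w)
\]
is nonincreasing and $v_b$-Lipschitz, with values in $[a,b]$. The proof has three steps.

\smallskip
\emph{Step 1. There is at most one $\theta$.}
Let $(\theta_1,w_1)$ and $(\theta_2,w_2)$ be stopping waves with $\theta_1<\theta_2$, and let $s_1,s_2$ be their spacing profiles. By Lemma \ref{lem:id} and \eqref{f}, the function $f$ of the first wave is positive somewhere in $(0,b)$. As it is concave and vanishes at $b$, there are $b_1\in(0,b)$ and $\kappa\in(0,1)$ with
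\[
\theta_1V'\le\kappa\quad\mbox{a.e.\ on }[b_1,\infty).
\]
Choose $\xi_1$ with $s_1(\xi_1)=b_1$. Write $w^h=w_2(\cdot+h)$ and $s^h=s_2(\cdot+h)$. Since $k*(v_b-w^h)$ is nonnegative and nondecreasing, \eqref{K} gives
\begin{equation}\label{ratio}
b-s^h\ge\frac{\theta_2}{\theta_1}K_{\theta_1}*(v_b-w^h)\ge K_{\theta_1}*(v_b-w^h).
\end{equation}

Suppose that $w^h\le w_1$ on $[\xi_1,\infty)$. This holds for large $h$, because $\theta_2>\theta_b$ makes $w_2$ a semi-wave. Let $\mu=\sup(w^h-w_1)^+$. By \eqref{ratio}, $s^h\le s_1+\theta_1\mu$. On $(-\infty,\xi_1)$ we have $s_1\ge b_1$, and therefore $w^h-w_1\le\kappa\mu$ there. It follows that $\mu=0$, that is, $w^h\le w_1$ on $\R$.

Now \eqref{ratio} gives $b-s^h\ge(\theta_2/\theta_1)(b-s_1)$, so
\[
s_1-s^h\ge\nu:=\Big(\frac{\theta_2}{\theta_1}-1\Big)(b-b_1)>0\quad\mbox{on }[\xi_1,\infty).
\]
Hence our supposition also holds with $h-\nu/v_b$ in place of $h$. Iterating, we can let $h\to-\infty$ and obtain $v_b\le w_1$ on $\R$, which is false.

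\smallskip
\emph{Step 2. Existence for $\theta_b\le\theta_c$.}
Take $\theta=\theta_b$ and $a=0$. The equation is then of the monostable type studied in \cite{DK,We}, and we recall the argument. Let $\mathcal Tw=V(K_\theta*w)$, and let $\lambda$ be given by Lemma \ref{lem:char}(i). Concavity and $L\theta>1$ imply $V(\theta v)>v$ for $0<v<v_b$.

For $0<\omega<v_b$, iterate the map $w\mapsto\max\{\mathcal Tw,\omega\mathbf 1_{(-\infty,0]}\}$ starting from $w=0$. The iterates form an increasing sequence of nonincreasing functions, bounded by $\min\{v_b,\omega e^{-\lambda\xi}\}$. Their limit $w_\omega$ satisfies
\[
0\le w_\omega-\mathcal Tw_\omega\le\omega,\qquad w_\omega(+\infty)=0.
\]
The number $v=w_\omega(-\infty)>0$ satisfies $v\ge V(\theta v)$, so $v=v_b$. Translate $w_\omega$ so that it crosses the level $v_b/2$ at $\xi=0$, and let $\omega\to0$. Helly's theorem yields a nonincreasing solution of $w=\mathcal Tw$ that crosses this level. Its limits at $\mp\infty$ are fixed points of $v\mapsto V(\theta v)$, and so they are $v_b$ and $0$.

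\smallskip
\emph{Step 3. Existence for $\theta_b>\theta_c$.}
Let $\mathcal C_N$ be the set of nonincreasing functions $w:\R\to[0,v_b]$ that equal $v_b$ on $(-\infty,-N)$ and $0$ on $(0,\infty)$. It is a compact convex subset of $L^1(-N,0)$. For $w\in\mathcal C_N$, the function
\[
\theta\mapsto\int_0^\theta k*(v_b-w)
\]
is convex and lies between $v_b(\theta-\tau)^+$ and $v_b\theta$. It therefore takes the value $b$ at a unique point $\theta(w)\in[\theta_b,\theta_b+\tau]$. By uniqueness, $\theta(w)$ depends continuously on $w$. The function $s=b-K_{\theta(w)}*(v_b-w)$ vanishes at $0$, and $w\mapsto V(s)|_{[-N,0]}$ is a continuous map of $\mathcal C_N$ into itself.

Schauder's theorem gives a fixed point $w_N$. Denote the associated quantities by $\theta_N$, $s_N$ and $a_N=b-\theta_Nv_b\in[-\tau v_b,0]$. Then $w_N\ge V(s_N)$ on $\R$, with equality on $[-N,\infty)$.

Apply Lemma \ref{lem:char}(ii) to $\theta_b$, and take $\delta<b$ in \eqref{delta}. Since $s_N(-\infty)=b$ and $s_N(0)=0$, there is $\xi$ with $s_N(\xi)=\delta$. From $K_{\theta_N}\ge K_{\theta_b}$, \eqref{adj} and \eqref{delta} we get
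\[
\int\psi(t-\xi)\,[s_N(t)-a_N]\,dt\ge\gamma\int\psi(t-\xi)s_N^+(t)\,dt.
\]
Consequently,
\[
-a_N\ge(\gamma-1)\int\psi(t)(\delta-v_bt)^+dt>0,
\]
and this bound does not depend on $N$.

Along a subsequence, $\theta_N\to\theta$, $a_N\to a\in[-\tau v_b,0)$, $K_{\theta_N}\to K_\theta$ in $L^1$, and $s_N\to s$ locally uniformly. The function $w=V(s)$ satisfies $s=a+K_\theta*w$ and vanishes on $[0,\infty)$. It is not identically zero, since $s(0)=0>a$. Thus $c:=s(-\infty)$ lies in $(0,b]$ and $f(c)=0$. If $c<b$, then \eqref{f} gives $f\le0$ on $[a,c]$, contrary to Lemma \ref{lem:id}. Hence $c=b$, and $(\theta,w)$ is a stopping wave. {\hfill$\Box$}

\section{Macroscopic behavior above the threshold}

We first compare two consecutive cars, and then add up the resulting inequalities along the shock.

\subsection{Two consecutive cars}
Fix $\theta>\max\{\theta_c,2\tau\}$ and $S_1>0$. Let $L'$, $\psi$, $B$ and $\delta$ be as in Lemma \ref{lem:char}(ii) and \eqref{delta}. Two Lipschitz functions $(x,x_+)$ on $\R$ form an \emph{$\eta$-pair} if $0\le x_+'\le\bar v$, if $x'=k*w$ for a Borel function $w:\R\to[0,\bar v]$, and if
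\[
s:=x_+-x\le S_1\quad\mbox{and}\quad|w-V(s)|\le\eta\qquad\mbox{on }[0,\infty).
\]
This property is preserved when the time origin is moved forward. The first lemma says that a car approaching an almost standing leader overshoots by a definite amount.

\begin{lem}\label{lem:over}
There are $d>0$ and $M_0>0$ such that every $d$-pair with
\[
s(0)\ge\delta\quad\mbox{and}\quad x_+(M_0)-x_+(0)\le d
\]
satisfies $x(M_0)\ge x_+(0)+2d$.
\end{lem}

\begin{proof}
Otherwise there is a counterexample $(x^j,x^j_+)$ for $d=1/j$ and $M_0=j$, for each $j$. Normalize $x_+^j(0)=0$, so that $x^j(0)\in[-S_1,-\delta]$. Along a subsequence, $x^j_+\to0$ and $x^j\to-s$ locally uniformly on $[0,\infty)$. The limit $s$ is continuous and nonincreasing, with $s(0)\ge\delta$. It is nonnegative because $x^j(j)<2/j$. Let $w=V(s)$ on $[0,\infty)$ and $w=0$ on $(-\infty,0)$. By \eqref{K} and Fatou's lemma,
\begin{equation}\label{lim}
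s(t)-s(t+\rho)\ge(K_\rho*w)(t)\quad\mbox{for }t\ge0,\ \rho>0.
\end{equation}
Letting $t\to\infty$ gives $V(s(\infty))=0$, so $s(\infty)=0$. Choose $\xi\ge0$ with $s(\xi)\le\delta$. By \eqref{lim}, \eqref{adj} and \eqref{delta},
\[
\int\psi(t-\xi)\,[s(t)-s(t+\theta)]\,dt\ge\int\psi(t-\xi)s(t)\,dt.
\]
So $s$ vanishes somewhere. Let $t_1>0$ be its first zero. Then $w>0$ on $[0,t_1)$, while \eqref{lim} gives
\[
\int_0^{t_1}k([z,z+\rho])\,w(t_1-z)\,dz=0\quad\mbox{for all }\rho>0.
\]
This forces $k((0,\infty))=0$, contrary to $\tau>0$.
\end{proof}

For $p>0$ and a trajectory $x$, define
\[
G[x](\xi):=\int\psi(t-\xi)x(t)\,dt-p\xi.
\]
The maximum of $G[x]$ is the smoothed Legendre transform mentioned in the introduction. Put $M:=B+M_0+\theta$.

\begin{lem}\label{lem:step}
For all small $p>0$ the following holds. If $(x,x_+)$ is an $\eta$-pair with $\eta\le d$, and $G[x_+](\xi+M)\le G[x_+](\xi)$ for some $\xi\ge0$, then
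\[
\max_{[\xi,\xi+M]}G[x]\ge G[x_+](\xi)-p\theta-\frac{\eta}{L'}.
\]
\end{lem}

\begin{proof}
Fix $\rho\in(0,B)$ with $\bar v\rho\le d/2$, and let $p$ satisfy $pM\le\frac d2\int_0^\rho\psi$.

\smallskip
\emph{Case 1: $s\le\delta$ on $[\xi,\xi+B]$.} On this interval $w\ge L's-\eta$. Since $x(t+\theta)-x_+(t)=(K_\theta*w)(t)-s(t)$, inequality \eqref{adj} gives
\[
G[x](\xi+\theta)-G[x_+](\xi)+p\theta\ge\int\psi(t-\xi)\Big[\frac{w(t)}{L'}-s(t)\Big]dt\ge-\frac\eta{L'}.
\]

\smallskip
\emph{Case 2: $s(t_0)>\delta$ for some $t_0\in[\xi,\xi+B]$.} The hypothesis and the monotonicity of $x_+$ give
\[
[x_+(\xi+M)-x_+(\xi+\rho)]\int_0^\rho\psi\le\int\psi(t)\,[x_+(\xi+M+t)-x_+(\xi+t)]\,dt\le pM.
\]
Hence $x_+(\xi+M)-x_+(\xi)\le d$. Lemma \ref{lem:over}, applied with time origin $t_0$, shows that $x(\xi+M)\ge x_+(\xi)+2d$. Since $G[x_+](\xi)\le x_+(\xi)+d-p\xi$, we conclude that
\[
G[x](\xi+M)\ge x_+(\xi)+2d-p\xi-pM\ge G[x_+](\xi).\qedhere
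\]
\end{proof}

\subsection{Exclusion of the entropy shock}

\begin{prop}\label{prop:excl}
Let $\theta_b>\max\{\theta_c,2\tau\}$, $S>0$ and $Q=[0,3\theta_b]\times[-2,-1]$. There are $\eta,\e_0>0$ with the following property. Let $\tilde V$ be a speed law with $\|\tilde V-V\|_\infty\le\eta$ and $\tilde V'\le\ell$ a.e.\ on $[S,\infty)$. Then every solution of \eqref{P} with speed law $\tilde V$ and $\sup_ns_n(0)\le S$ satisfies
\[
\sup_Q|u^\e-U_{0,b}|>\eta\quad\mbox{for }0<\e<\e_0,
\]
where $U_{0,b}(t,y)=v_b\min\{0,t+\theta_by\}$ is the shock associated with $V$.
\end{prop}

\begin{proof}
Fix $\theta$ with $\max\{\theta_c,2\tau\}<\theta<\theta_b$, and let $S_1=S+\bar v/\ell$. Take $p\in(0,v_b)$ as in Lemma \ref{lem:step}, and then $\eta>0$ with
\begin{equation}\label{eta}
\eta\le d,\qquad8\eta\le p\theta_b,\qquad\Big(8+\frac1{L'}\Big)\eta<p(\theta_b-\theta).
\end{equation}
By Lemma \ref{lem:gap}, each $(x_n,x_{n+1})$ is an $\eta$-pair. Suppose that $\sup_Q|u^\e-U_{0,b}|\le\eta$, where
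\[
N:=1/\e\ge\max\{4,\ \bar vB/\eta,\ 2M/\theta_b\}.
\]

Let $I=[0,3\theta_bN]$, and let $n$ be an integer in $[-2N,-N]$. Averaging against $\psi$ changes $x_n$ by at most $\bar vB$. Therefore
\[
|G[x_n]-\Gamma_n|\le2\eta N\ \mbox{ on }I,\qquad
\Gamma_n(\xi):=v_b\min\{0,\xi+n\theta_b\}-p\xi.
\]
As $0<p<v_b$, the maximum of $\Gamma_n$ is $pn\theta_b$, attained at $-n\theta_b\in I$. Thus $Z_n:=\max_IG[x_n]$ satisfies
\begin{equation}\label{Z}
|Z_n-pn\theta_b|\le2\eta N.
\end{equation}
If $Z_n$ is attained at $\xi_n\in I$, then $-p\xi_n\ge\Gamma_n(\xi_n)\ge pn\theta_b-4\eta N$. Hence $\xi_n\le\frac52\theta_bN$, and so $\xi_n+M\in I$.

We may therefore apply Lemma \ref{lem:step} to $(x_n,x_{n+1})$ at $\xi=\xi_{n+1}$, whenever $n$ and $n+1$ lie in $[-2N,-N]$. This gives
\[
Z_{n+1}-Z_n\le p\theta+\frac\eta{L'}.
\]
There are $J\ge N-2\ge N/2$ such values of $n$. Summing over them and using \eqref{Z}, we obtain
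\[
p\theta_bJ-4\eta N\le J\Big(p\theta+\frac\eta{L'}\Big).
\]
This contradicts the last condition in \eqref{eta}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:sharp}:}
For $L\le\ell$, Theorem \ref{thm:conv} applies. Let $L>\ell$ and $\theta_b>\max\{\theta_c,2\tau\}$, which holds for all large $b$. Take $S=\max\{b,1+2\bar v/\ell\}$, and let $\eta$ be given by Proposition \ref{prop:excl}. Concavity gives $V'(s)\le\bar v/s$ for $s>0$, so $V'\le\ell/2$ on $[S-1,\infty)$. Hence the proposition applies when $\tilde V$ is $V$ itself or its convolution with a Gaussian of small variance.

Let $0\le a<b$, and let $\tilde u$ be the viscosity solution with speed law $\tilde V$ and initial datum $\min\{ay,by\}$. By comparison, $|\tilde u-U_{a,b}|\le t\|\tilde V-V\|_\infty$. Moreover $|U_{a,b}-U_{0,b}|\le a(|y|+Lt)$. So $|\tilde u-U_{0,b}|\le\eta/2$ on $Q$ when $a$ and the variance are small. It follows that $\sup_Q|u^\e-\tilde u|>\eta/2$ for all $\e<\e_0$. {\hfill$\Box$}

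\smallskip
\noindent{\bf Proof of Theorem \ref{thm:dich}:}
Let $(\theta,w)$ be a stopping wave given by Theorem \ref{thm:wave}, let $a=a^*(b)$, and let $X'=k*w$. Then
\[
X(\xi)=v_b\min\{0,\xi\}+o(|\xi|)\quad\mbox{as }|\xi|\to\infty.
\]
The solution $x_n(t)=X(t+n\theta)+na$ has spacings at most $b$. Its rescalings converge locally uniformly to
\[
ay+v_b\min\{0,t+\theta y\}=U_{a,b}(t,y).
\]
So $U_{a^*(b),b}$ is attainable, which proves (i).

Now let $\theta_b>\theta_c$. Since $\theta_c\ge1/L\ge2\tau$, Proposition \ref{prop:excl} applies with $\tilde V=V$ and any $S\ge\bar v/\ell$. Hence $U_{0,b}$ is not attainable. Finally, $a<0$, so there is $\alpha\in(0,1)$ with $(1-\alpha)a+\alpha b=0$. The function
\[
\varphi=(1-\alpha)ay+\alpha(by+v_bt)
\]
touches $U_{a,b}$ from above along the shock, and $\varphi_t=\alpha v_b>0=V(\varphi_y)$. Thus $U_{a,b}$ is not a viscosity subsolution. {\hfill$\Box$}

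\section{The limit for sparse incoming traffic}

Under the assumptions of Theorem \ref{thm:sparse}, each car stops before the next one begins to react. The solution can then be written in terms of a single braking curve.

\smallskip
\noindent{\bf Proof of Theorem \ref{thm:sparse}:}
Let $k$ be supported in $[0,r_0]$, and let $\zeta$ be the solution of
\[
\zeta'=-k*V(\zeta)\ \mbox{ on }\R,\qquad\zeta(t)=b_0-\bar vt\ \mbox{ for }t\le0.
\]
It is nonincreasing. Apply Lemma \ref{lem:over}, with $S_1=b_0$ and $\delta\le b_0$, to the pair $(-\zeta,0)$. This gives $\zeta(M_0)<0$. Hence $\zeta$ equals a constant $a_\infty<0$ on $[T,\infty)$, where $T=M_0+r_0$.

Let $b\ge b_0$ be so large that $\vartheta:=(b-a_\infty)/\bar v\ge T$. Define $x_n\equiv0$ for $n\ge0$, and
\[
x_n(t)=(n+1)a_\infty-\zeta(t-t_n),\qquad t_n=\frac{b-b_0}{\bar v}-(n+1)\vartheta\ge0,\qquad n\le-1.
\]
Fix $n\le-1$. For $t\ge t_n$, car $n+1$ is at rest at $(n+1)a_\infty$, so $s_n(t)=\zeta(t-t_n)$. For $t\le t_n$ we have $x_n(t)=nb+\bar vt$. Thus $s_n$ is nonincreasing there, and $s_n(t)\ge s_n(t_n)=b_0$. In both cases
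\[
V(s_n(t))=V(\zeta(t-t_n)).
\]
So $(x_n)$ is the solution of \eqref{P} with the given data.

The function $\zeta(t)-\max\{a_\infty,b_0-\bar vt\}$ is bounded. Therefore $x_n(t)-U_{a_\infty,b}(t,n)$ is bounded uniformly in $n\le-1$ and $t\ge0$, which gives the stated limit. For $n\le-2$, the last displayed identity says that $(\vartheta,V(\zeta))$ solves \eqref{wave} with $a=a_\infty$. If $2L\tau\le1$, Theorem \ref{thm:wave} then yields $a^*(b)=a_\infty$. {\hfill$\Box$}

\begin{remark}\rm
For \eqref{Newell} with the triangular law, let
\[
\mathcal E(t)=\sum_{j\ge0}\frac{(-L)^j}{j!}\big[(t-(j-1)\tau)^+\big]^j,\quad t\ge0,
\]
and let $t_*$ be its first zero. The method of steps gives $\zeta=(\bar v/L)\mathcal E$ on $[0,t_*+\tau]$, and $\zeta$ is constant afterwards. So each spacing in the queue falls short of the jam spacing by $(\bar v/L)|\mathcal E(t_*+\tau)|$. At $L\tau=1/2$ this is about $0.04\,\bar v/L$.
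\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} M. Bando, K. Hasebe, A. Nakayama, A. Shibata and Y. Sugiyama,
{\em Dynamical model of traffic congestion and numerical simulation}, Phys. Rev. E, 51 (1995), 1035-1042.

\bibitem{CF} P. Cardaliaguet and N. Forcadel,
{\em From heterogeneous microscopic traffic flow models to macroscopic models}, SIAM J. Math. Anal., 53 (2021), 309-322.

\bibitem{CHM} R.E. Chandler, R. Herman and E.W. Montroll,
{\em Traffic dynamics: studies in car following}, Oper. Res., 6 (1958), 165-184.

\bibitem{CL} M.G. Crandall and P.-L. Lions,
{\em Two approximations of solutions of Hamilton-Jacobi equations}, Math. Comp., 43 (1984), 1-19.

\bibitem{Di} O. Diekmann,
{\em Run for your life. A note on the asymptotic speed of propagation of an epidemic}, J. Differential Equations, 33 (1979), 58-73.

\bibitem{DK} O. Diekmann and H.G. Kaper,
{\em On the bounded solutions of a nonlinear convolution equation}, Nonlinear Anal., 2 (1978), 721-737.

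\bibitem{DR} M. Di Francesco and M.D. Rosini,
{\em Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit}, Arch. Ration. Mech. Anal., 217 (2015), 831-871.

\bibitem{Fi} J. Firozaly,
{\em Homogenization of a 1D pursuit law with delay and a counter-example}, arXiv:1601.02507.

\bibitem{FIM1} N. Forcadel, C. Imbert and R. Monneau,
{\em Homogenization of fully overdamped Frenkel-Kontorova models}, J. Differential Equations, 246 (2009), 1057-1097.

\bibitem{FIM2} N. Forcadel, C. Imbert and R. Monneau,
{\em Homogenization of accelerated Frenkel-Kontorova models with $n$ types of particles}, Trans. Amer. Math. Soc., 364 (2012), 6187-6227.

\bibitem{FS} N. Forcadel and W. Salazar,
{\em Homogenization of second order discrete model and application to traffic flow}, Differential Integral Equations, 28 (2015), 1039-1068.

\bibitem{GM} A. Ghorbel and R. Monneau,
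{\em Existence and nonexistence of semidiscrete shocks for a car-following model in traffic flow}, SIAM J. Math. Anal., 46 (2014), 3612-3639.

\bibitem{GL} I. Gy\H{o}ri and G. Ladas,
{\it Oscillation Theory of Delay Differential Equations}, Clarendon Press, Oxford, 1991.

\bibitem{HMPR} R. Herman, E.W. Montroll, R.B. Potts and R.W. Rothery,
{\em Traffic dynamics: analysis of stability in car following}, Oper. Res., 7 (1959), 86-106.

\bibitem{HR} H. Holden and N.H. Risebro,
{\em The continuum limit of Follow-the-Leader models -- a short proof}, Discrete Contin. Dyn. Syst., 38 (2018), 715-722.

\bibitem{HRS} W. Hundsdorfer, S.J. Ruuth and R.J. Spiteri,
{\em Monotonicity-preserving linear multistep methods}, SIAM J. Numer. Anal., 41 (2003), 605-623.

\bibitem{LF} P.G. LeFloch,
{\it Hyperbolic Systems of Conservation Laws: The Theory of Classical and Nonclassical Shock Waves}, Birkh\"auser, Basel, 2002.

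\bibitem{LW} M.J. Lighthill and G.B. Whitham,
{\em On kinematic waves. II. A theory of traffic flow on long crowded roads}, Proc. Roy. Soc. London Ser. A, 229 (1955), 317-345.

\bibitem{Ne} G.F. Newell,
{\em Nonlinear effects in the dynamics of car following}, Oper. Res., 9 (1961), 209-229.

\bibitem{Ri} P.I. Richards,
{\em Shock waves on the highway}, Oper. Res., 4 (1956), 42-51.

\bibitem{SF} N. Sun and J. Fang,
{\em Propagation dynamics of Fisher-KPP equation with time delay and free boundaries}, Calc. Var. Partial Differential Equations, 58 (2019), Paper No. 148.

\bibitem{We} H.F. Weinberger,
{\em Long-time behavior of a class of biological models}, SIAM J. Math. Anal., 13 (1982), 353-396.

\end{thebibliography}
\end{document}
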